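\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\M{\mathcal{M}}\def\Y{\mathcal{Y}}\def\V{\mathcal{V}}
\def\eps{\varepsilon}
\def\var{{\rm Var}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Sharp dispersion for BV coefficients]{Sharp dispersion thresholds for 1-D Schr\"odinger and wave equations with BV coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beli, Ignat and Zuazua proved dispersion for the one-dimensional wave and Schr\"odinger equations with a BV coefficient $a$ when $\var(\log a)<2\pi$. They left open whether Schr\"odinger dispersion can fail beyond this value. We show that it fails for a continuous coefficient with $\var(\log a)=2\pi$. For both equations we find the sharp condition on the sizes of the jump and Cantor parts of $\log a$. It imposes no restriction when the Cantor part vanishes. For an arbitrary BV coefficient we prove that the Schr\"odinger group has the free decay $|t|^{-1/2}$ for large times. For small times it is bounded by $|t|^{-\beta}$ with some $\beta<1$, and no single $\beta<1$ works for all coefficients.
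\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the wave equation
\begin{equation}\label{wave}
v_{tt}-\partial_x(a(x)\partial_xv)=0,\qquad v(0)=v_0,\quad v_t(0)=0,
\end{equation}
and the Schr\"odinger equation
\begin{equation}\label{sch}
iu_t+\partial_x(a(x)\partial_xu)=0,\qquad u(0)=u_0,
\end{equation}
on the real line. The coefficient $a$ has bounded variation and
\begin{equation}\label{cond}
0<m\le a(x)\le M,\qquad x\in\R .
\end{equation}
Let $A=-\partial_xa\partial_x$, so that $v(t)=\cos(t\sqrt A)v_0$ and $u(t)=e^{-itA}u_0$. We write $\|\cdot\|_{1\to\infty}$ for the operator norm from $L^1(\R)$ to $L^\infty(\R)$. The dispersive estimates in question are
\begin{equation}\label{dw}
\esssup_{x\in\R}\int_\R|v(t,x)|\,dt\le C\|v_0\|_{L^1(\R)},\qquad v_0\in L^1\cap L^2,
\end{equation}
and
\begin{equation}\label{ds}
\|e^{-itA}\|_{1\to\infty}\le C|t|^{-1/2},\qquad t\ne0 .
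\end{equation}
Beli, Ignat and Zuazua \cite{BIZ} proved both when $\var(\log a)<2\pi$. They also showed that the constant in \eqref{dw} is unbounded on step functions with $\var(\log a)\geq2\pi$. The corresponding question for \eqref{ds} was left open.

The derivative of $\log a$ is the sum of an absolutely continuous measure, a discrete measure (the jump part) and a singular continuous measure (the Cantor part). Let $\var_{\rm d}(\log a)$ and $\var_{\rm sc}(\log a)$ be the total variations of the last two, and put
$$
\V(a)=\var_{\rm sc}(\log a)+4\arctan\sinh\Big(\frac{\var_{\rm d}(\log a)}4\Big).
$$
Then $\V(a)\le\var(\log a)$. Also $\V(a)<2\pi$ whenever there is no Cantor part, however large the variation is. We begin with two positive results.

\begin{theorem}\label{t1}
Let $a\in BV(\R)$ satisfy \eqref{cond} and $\V(a)<2\pi$. Then \eqref{dw} and \eqref{ds} hold with a constant $C=C(a)$.
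\end{theorem}

\begin{theorem}\label{t2}
Let $a\in BV(\R)$ satisfy \eqref{cond}. There are $\beta<1$, depending only on $\var(\log a)$, and $C=C(a)$ such that
$$
\|e^{-itA}\|_{1\to\infty}\le\begin{cases}C|t|^{-1/2},&|t|\ge1,\\ C|t|^{-\beta},&0<|t|\le1.\end{cases}
$$
If $\V(a)=2\pi$, this holds for every $\beta>1/2$, with $C=C(a,\beta)$.
\end{theorem}

The next two results show that the threshold in Theorem \ref{t1} and the bound $\beta<1$ in Theorem \ref{t2} are optimal.

\begin{theorem}\label{t3}
Let $0<m<M$, and let $s,J\ge0$ satisfy $s+\arctan\sinh J\ge\pi/2$. There is $a\in BV(\R)$ satisfying \eqref{cond}, with
$$\var_{\rm sc}(\log a)=4s,\qquad \var_{\rm d}(\log a)=4J,\qquad \var(\log a)=4s+4J,$$
for which \eqref{dw} fails and
\begin{equation}\label{blow}
\limsup_{t\downarrow0}\ t^{\beta}\,\|e^{-itA}\|_{1\to\infty}=\infty
\end{equation}
holds with $\beta=1/2$. If $s+\arctan\sinh J>\pi/2$, one can have \eqref{blow} with some $\beta>1/2$ depending only on $s$ and $J$.
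\end{theorem}

\begin{theorem}\label{t4}
Let $0<m<M$ and $\beta<1$. There is a continuous $a\in BV(\R)$ satisfying \eqref{cond} and \eqref{blow}.
\end{theorem}

The choice $s=\pi/2$, $J=0$ gives a single continuous coefficient with $\var(\log a)=2\pi$ for which both dispersive estimates are false. This answers the question of \cite{BIZ}. The constant in \eqref{ds} is also unbounded on step functions with $\var(\log a)=2\pi$ (Remark \ref{steps}). So, unlike the constant in \cite{BIZ}, the one in Theorem \ref{t1} cannot be controlled by the variation alone. We do not determine the best exponent $\beta$ for a given variation larger than $2\pi$.

Banica \cite{Ba} proved \eqref{ds} for step functions with finitely many jumps. She conjectured that it holds for all BV coefficients; see the introduction of \cite{BP}. By Theorems \ref{t2} and \ref{t3}, the conjecture is true for large times and false for small times. Burq and Planchon \cite{BP} obtained Strichartz estimates for all BV coefficients without using \eqref{ds}. The condition $\var(\log a)<2\pi$ reappears in the global Strichartz estimates of Frey and Schippa \cite{FS}. Local energy decay for BV coefficients that are constant outside an interval is proved in \cite{DS}.

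As in \cite{Ba,BIZ}, and in \cite{GS,EKMT} for potentials, we try to invert a Wronskian in an algebra of Fourier transforms. Here it is the algebra of all finite measures. A lower bound on the Fourier transform does not imply invertibility in this algebra, as Wiener and Pitt found \cite{WP}. We therefore use the description of its characters due to \v Sre\u\i der \cite{Sr}. The proof of Theorem \ref{t2} adapts Newman's proof of Wiener's lemma \cite{Ne} and is related to Sj\"ostrand's algebra \cite{Sj}. Theorem \ref{t3} uses the revival identity of the fractional Talbot effect \cite{BK}. Theorem \ref{t4} uses the approximate factorization of the discrete Fourier transform over reversed digits, familiar in quantum computing \cite{CSW}. The category argument is of the kind used in \cite{Si}.

Section \ref{s2} contains the resolvent formula and the statements of three technical lemmas. The theorems are deduced from them in Section \ref{s3}, and the lemmas are proved in Section \ref{s4}.

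\section{Resolvent estimates in a BV medium}\label{s2}

By complex conjugation it suffices to consider $t>0$ in \eqref{sch}. Let $\M$ be the Banach algebra of the functions
$$f(k)=\int_\R e^{ik\lambda}\,d\tau_f(\lambda),\qquad \|f\|_\M=|\tau_f|(\R),$$
where $\tau_f$ is a finite complex measure. The frequencies of $f$ are the points of the support of $\tau_f$.

\subsection{The Wronskian}
Put $y=\int_0^xa^{-1/2}$ and $\sigma(y)=\frac14\log a(x)$. The change of variable is bi-Lipschitz, so it preserves the three parts of the derivative and their total variations. We write
\begin{equation}\label{param}
\sigma(y)=\sigma(-\infty)+\int_{\{Y<y\}}\eps(\theta)\,d\theta\qquad\text{for a.e. }y,
\end{equation}
with $Y:(0,\alpha)\to\R$ nondecreasing and $\eps:(0,\alpha)\to\{\pm1\}$ measurable. There is a canonical choice: $\alpha=\var(\log a)/4$, the map $Y$ sends Lebesgue measure to $|D\sigma|$, and $\eps=(dD\sigma/d|D\sigma|)\circ Y$. A jump of $\sigma$ then corresponds to an interval on which $Y$ is constant.

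For a measurable $p:(0,\alpha)\to\C$ with $|p|\le1$, and $\zeta\in\C$, consider the system
\begin{equation}\label{sys}
U'=\zeta\,\bar p\,e^{-2ikY}V,\qquad V'=\zeta\,p\,e^{2ikY}U,\qquad 0<\theta<\alpha .
\end{equation}
It is a form of the nonlinear Fourier transform \cite{TT}. Let $W_{Y,p}(k;\zeta)=V(\alpha)$ for the solution with $(U,V)(0)=(0,1)$. By iteration,
\begin{equation}\label{dyson}
W_{Y,p}(k;\zeta)=1+\sum_{n\ge1}\zeta^{2n}\int_{\theta_1<\dots<\theta_{2n}}\prod_{l=1}^n\bar p(\theta_{2l-1})p(\theta_{2l})\,e^{2ik(Y(\theta_{2l})-Y(\theta_{2l-1}))}\,d\theta .
\end{equation}
This is an entire function of $\zeta$ with values in $\M$. We omit $\zeta$ when $\zeta=1$, and we write $W=W_{Y,\eps}$. For real $k$ and $\zeta$ the quantity $|V|^2-|U|^2$ is constant. Hence
\begin{equation}\label{bounds}
1\le|W_{Y,p}(k)|\le\|W_{Y,p}\|_\M\le e^\alpha,\qquad k\in\R .
\end{equation}

\begin{lemma}\label{kernel}
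Assume \eqref{param}. For every even Schwartz function $\Psi$, the operator $\Psi(\sqrt A)$ has the kernel
$$
\frac1{2\pi}\int_\R\Psi(k)\frac{H(x,x',k)}{W(k)}\,dk,
$$
where $H$ does not depend on $\Psi$ and $\|H(x,x',\cdot)\|_\M\le m^{-1/2}e^\alpha$. If $Y$ takes values in $[0,1]$, and $x,x'$ correspond to $y<0$ and $y'>1$, then $H=(a(x)a(x'))^{-1/4}e^{ik(y'-y)}$.
\end{lemma}

\begin{proof}
Take $p=\eps$ and $\zeta=1$ in \eqref{sys}. Let $(U_-,V_-)$ be the solution equal to $(0,1)$ at $0$, and $(U_+,V_+)$ the one equal to $(1,0)$ at $\alpha$. Evaluate them at $\theta(y)=|\{Y<y\}|$ and set
$$h_-(y,k)=V_-+e^{2iky}U_-,\qquad h_+(y,k)=U_++e^{-2iky}V_+ .$$
Since $Y$ is nondecreasing, the iterated integrals giving these four terms have only nonnegative frequencies. So they are bounded and continuous on ${\rm Im}\,k\ge0$, and
$$\|h_-(y,\cdot)\|_\M\le e^{\theta(y)},\qquad\|h_+(y,\cdot)\|_\M\le e^{\alpha-\theta(y)}.$$

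We claim that $f_\pm=e^{-\sigma}e^{\pm iky}h_\pm$ solve $-(af')'=k^2f$. Fill the jumps in the graph of $\theta(y)$ with vertical segments, and parametrize the resulting curve by $y+\theta$. Both coordinates are Lipschitz. Along the curve, $Y(\theta)=y$ holds $d\theta$-a.e., and $\tilde\sigma=\sigma(-\infty)+\int_0^\theta\eps$ equals $\sigma(y)$ $dy$-a.e. For either solution put
$$f=e^{-\tilde\sigma}(e^{iky}U+e^{-iky}V),\qquad g=e^{\tilde\sigma}(e^{iky}U-e^{-iky}V).$$
On differentiating, the terms in $d\theta$ cancel, leaving $df=ike^{-2\sigma}g\,dy$ and $dg=ike^{2\sigma}f\,dy$. Since $dx=e^{2\sigma}dy$, the functions $f$ and $g$ are locally absolutely continuous in $x$, with $af'=ikg$ and $g'=ikf$. This proves the claim.

Letting $y\to+\infty$ gives
$$a(f_-f_+'-f_-'f_+)=2ik(V_-U_+-U_-V_+)=2ikW(k).$$
For ${\rm Im}\,k>0$ the function $f_\pm$ is square integrable near $\pm\infty$. As $A\ge0$, it follows that $W(k)\neq0$ there, and that $(A-k^2)^{-1}$ has the symmetric kernel $iH/(2kW)$, where
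$$H(x,x',k)=(a(x)a(x'))^{-1/4}e^{ik(y'-y)}h_-(y,k)h_+(y',k),\qquad x\le x'.$$
By \eqref{bounds} this kernel extends continuously to real $k\ne0$. Since $0$ is not an eigenvalue of $A$, Stone's formula gives the result. In the last case of the statement $h_-=h_+=1$.
\end{proof}

\subsection{Oscillatory integrals}
For $f$ bounded and continuous, $t,\eta>0$ and $L\in\R$, define
$$
I_{t,\eta,L}(f)=\sqrt{\frac t\pi}\int_\R e^{-(\eta+it)k^2+ikL}f(k)\,dk,\qquad[f]_t=\sup_{\eta>0,\ L\in\R}|I_{t,\eta,L}(f)| .
$$
The seminorm $[\cdot]_t$ is subadditive on uniformly convergent series.

\begin{lemma}\label{osc}
\begin{itemize}
\item[(i)] If $h\in\M$, then $[hf]_t\le\|h\|_\M[f]_t$ and $[h]_t\le\|h\|_\M$.
\item[(ii)] If $f\in\M$, then $\displaystyle\lim_{\eta\downarrow0}I_{t,\eta,L}(f)=e^{-i\pi/4}\int e^{i(L+\lambda)^2/4t}\,d\tau_f(\lambda)$.
\item[(iii)] If $f\in\M$ has frequencies in $[-R,R]$, then $[f]_t\le C(1+Rt^{-1/2})\|f\|_{L^\infty}$, with $C$ absolute.
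\end{itemize}
\end{lemma}

\begin{proof}
For $f\in\M$ we have
$$I_{t,\eta,L}(f)=\sqrt{\frac t{\eta+it}}\int e^{-(L+\lambda)^2/(4(\eta+it))}\,d\tau_f(\lambda).$$
This gives (ii) and the second part of (i). The first part of (i) holds because multiplication by $e^{ik\lambda}$ translates $L$.

For (iii) we may assume $R>0$. Note that $I_{t,\eta,L}(f)$ is a Gaussian average in $L$ of the limits in (ii), so it suffices to bound these. Fix $\psi\in C_c^\infty$ equal to $1$ on $[-1,1]$, and put $\phi(\lambda)=\psi(\lambda/R)e^{i\lambda^2/4t}$. The integral in (ii) has modulus
$$\Big|\int\phi(\lambda)e^{iL\lambda/2t}\,d\tau_f(\lambda)\Big|\le C\|\widehat\phi\|_{L^1}\|f\|_{L^\infty}.$$
Finally, $\|\widehat\phi\|_{L^1}^2\le C\|\phi\|_{L^2}\|\phi'\|_{L^2}\le C(1+R^2/t)$.
\end{proof}

Applying Lemma \ref{kernel} to $\Psi(k)=e^{-(\eta+it)k^2}$ and letting $\eta\downarrow0$, we obtain
\begin{equation}\label{upper}
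\|e^{-itA}\|_{1\to\infty}\le(4\pi mt)^{-1/2}e^\alpha\,[1/W]_t .
\end{equation}
We also need the following form of the two-constants theorem.

\begin{lemma}\label{two}
For every $\delta>0$ there is $r\in(0,1/4)$ with the following property. Let $\rho>0$ and $K_0,K_1\ge1$. If $G$ is holomorphic with $|G|\le K_1$ in $|\zeta|<\rho$, and $|G|\le K_0$ on $[r\rho,2r\rho]$, then $|G(\zeta)|\le K_0K_1^\delta$ for $|\zeta|\le r\rho$.
\end{lemma}

\begin{proof}
Take $\rho=1$. The Green function $g$ of $\C\setminus[r,2r]$ with pole at infinity is at most $C$ on $|\zeta|\le r$, and at least $\log(1/r)-C$ on $|\zeta|=1$, with $C$ absolute. By the maximum principle, $\log|G|\le\log K_0+g\log K_1/(\log(1/r)-C)$. Now take $r$ small.
\end{proof}

\subsection{The three technical lemmas}
The first lemma gives the positive results.

\begin{lemma}\label{inv}
If $\V(a)<2\pi$, then $1/W\in\M$ for the canonical choice of $(Y,\eps)$.
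\end{lemma}

The other two concern layered media. Fix $\alpha>0$ and finitely many disjoint subintervals of $(0,\alpha)$, possibly none. We call them the \emph{jump intervals}. Let $\Y$ be the set of nondecreasing functions $Y:(0,\alpha)\to[0,1]$ that are constant on each jump interval. It is a complete metric space for the $L^1$ distance.

A \emph{layered medium} is a pair $(Y,p)$ of step functions such that $Y\in\Y$, $|p|\le1$, and $p$ is a constant of modulus one on each jump interval. Let $y_j$ and $p_j$ be their values on consecutive intervals $B_1,\dots,B_K$. Then $1/W_{Y,p}(k)=F(p_1e^{2iky_1},\dots,p_Ke^{2iky_K})$, where
\begin{equation}\label{F}
\frac1{F(z)}=\Big(e^{|B_K|X(z_K)}\cdots e^{|B_1|X(z_1)}\Big)_{22},\qquad X(z)=\begin{pmatrix}0&\bar z\\ z&0\end{pmatrix}.
\end{equation}
If $p_j=\varrho e^{i\varphi}$ with $0\le\varrho<1$, we may cut $B_j$ into two pieces of lengths $(1\pm\varrho)|B_j|/2$ and put $p=\pm e^{i\varphi}$ on them. This does not change $W_{Y,p}$. So we may assume $|p_j|=1$ whenever convenient.

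By \eqref{bounds}, $F$ is smooth on the torus $\T^K=\{|z_j|=1\}$. Thus $F=\sum_{n\in\Z^K}c_nz^n$ with $\sum|c_n|<\infty$, and $1/W_{Y,p}\in\M$. Define
\begin{equation}\label{S}
S(Y,p,t)=\Big|\int e^{i\lambda^2/4t}\,d\tau_{1/W_{Y,p}}(\lambda)\Big|=\Big|\sum_nc_np^ne^{i(n\cdot y)^2/t}\Big| .
\end{equation}
We say that \emph{property $(P_\beta)$} holds if, for every $Y_0\in\Y$, there are layered media $(Y_N,p_N)$ and times $t_N\downarrow0$ such that
$$Y_N\to Y_0\quad\text{in }\Y,\qquad t_N^{\beta-1/2}S(Y_N,p_N,t_N)\to\infty .$$

\begin{lemma}\label{crit}
Let $\alpha=s+J$, and let the jump intervals form a partition of $(0,J/2)\cup(J/2+s,\alpha)$. If $s+\arctan\sinh J\ge\pi/2$, then $(P_{1/2})$ holds. If the inequality is strict, then $(P_\beta)$ holds for some $\beta>1/2$ depending only on $s$ and $J$.
\end{lemma}

\begin{lemma}\label{big}
For every $\beta\in(1/2,1)$ there is $\alpha>0$ for which $(P_\beta)$ holds with no jump intervals.
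\end{lemma}

The value $2\pi$ arises in Lemma \ref{crit} as follows. We place the layers so that the quadratic phase in \eqref{S} is close to $\frac\pi2|n|^2$ modulo $2\pi$. Informally, this multiplies each small reflection coefficient by $i$. When $J=0$ it turns the transmission coefficient $1/\cosh s$ into $1/\cos s$, which blows up at $4s=2\pi$.

\section{Proof of the main results}\label{s3}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{inv}, $1/W\in\M$. Estimate \eqref{ds} follows from \eqref{upper} and Lemma \ref{osc}(i).

Let $\phi\in C_c^\infty(\R)$, and apply Lemma \ref{kernel} to $\Psi(k)=\int\phi(t)\cos(tk)\,dt$. The kernel of $\Psi(\sqrt A)$ is
$$\frac12\int\big(\phi(\lambda)+\phi(-\lambda)\big)\,d\tau_{H/W}(\lambda),$$
which is bounded by $C\|\phi\|_{L^\infty}$ with $C=m^{-1/2}e^\alpha\|1/W\|_\M$. Hence
$$\Big|\int\phi(t)v(t,x)\,dt\Big|\le C\|\phi\|_{L^\infty}\|v_0\|_{L^1}\qquad\text{for a.e. }x.$$
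Letting $\phi$ range over a countable dense set gives \eqref{dw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Use the canonical pair $(Y,\eps)$. Put
$$d=\tfrac15e^{-2\alpha},\qquad W_\zeta=W_{Y,\eps}(\cdot\,;1-\zeta),\qquad g_\zeta=1-e^{-2\alpha}\,\overline W\,W_\zeta .$$
By \eqref{bounds}, $0\le g_0\le1-5d$ and $\|g_0\|_\M\le2$. Truncating $\tau_{g_0}$, we find $h\in\M$ with frequencies in some interval $[-R,R]$ and $\|g_0-h\|_\M\le d$. Then $\|h\|_{L^\infty}\le1-4d$. There is $\rho\in(0,1)$ such that $\|g_\zeta-h\|_\M\le2d$ for $|\zeta|<\rho$. For these $\zeta$, the binomial formula and Lemma \ref{osc} give
\begin{equation}\label{pow}
\begin{aligned}
{}[g_\zeta^n]_t&\le C\sum_{j=0}^n\binom nj(1+jRt^{-1/2})(1-4d)^j(2d)^{n-j}\\
&\le C(a)(1+t^{-1/2})(1-d)^n .
\end{aligned}
\end{equation}
The series $1/W_\zeta=e^{-2\alpha}\overline W\sum_ng_\zeta^n$ converges uniformly in $k$ and $\zeta$. Therefore
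\begin{equation}\label{unif}
[1/W_\zeta]_t\le C(a)(1+t^{-1/2}),\qquad|\zeta|<\rho .
\end{equation}
Taking $\zeta=0$ and using \eqref{upper} proves the estimate for $t\ge1$.

Let $t\le1$. Besides \eqref{pow} we have $[g_0^n]_t\le2^n$. Choose $\kappa\in(0,1)$, depending only on $\alpha$, with $2^{1-\kappa}(1-d)^\kappa<1$. Take the weighted geometric mean of the two bounds and sum over $n$. This yields $[1/W]_t\le C(a)t^{-\kappa/2}$, which is the claim with $\beta=(1+\kappa)/2$.

Finally, suppose $\V(a)=2\pi$. Fix $\delta>0$ and take $r$ from Lemma \ref{two}. For real $\zeta\in(0,1)$, $W_\zeta$ is the Wronskian of the coefficient in which $\sigma$ is replaced by $(1-\zeta)\sigma$. Lemma \ref{inv} applies to that coefficient. By continuity, $\|1/W_\zeta\|_\M$ is bounded on $[r\rho,2r\rho]$. Apply Lemma \ref{two} to $\zeta\mapsto I_{t,\eta,L}(1/W_\zeta)$, using \eqref{unif}. We get $[1/W]_t\le C(a,\delta)t^{-\delta/2}$ for $t\le1$, and $\delta$ is arbitrary.
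\end{proof}

The next proposition turns layered media with complex $p$ into one real coefficient.

\begin{proposition}\label{baire}
Assume $(P_\beta)$, and let $J$ be the total length of the jump intervals. Let $\eps:(0,\alpha)\to\{\pm1\}$ be a step function, constant on each jump interval, such that
$$0\le\int_0^\theta\eps\le\tfrac14\log(M/m)\qquad\text{for all }\theta.$$
Then there is a coefficient $a$ satisfying \eqref{cond} and \eqref{blow}, with $\var(\log a)=4\alpha$, $\var_{\rm d}(\log a)=4J$ and $\var_{\rm sc}(\log a)=4(\alpha-J)$.
\end{proposition}

\begin{proof}
For $Y\in\Y$ define $\sigma$ by \eqref{param} with $\sigma(-\infty)=\frac14\log m$. Set $x=\int_0^ye^{2\sigma}$ and $a_Y(x)=e^{4\sigma(y)}$. Then $a_Y$ satisfies \eqref{cond}. Put
$$\Theta(Y,t)=\sup_{\eta>0,\ L>1}|I_{t,\eta,L}(1/W_{Y,\eps})| .$$
The heat semigroup $e^{-\eta A}$ is a contraction on $L^1$. So the last statement of Lemma \ref{kernel} gives, for $a=a_Y$,
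\begin{equation}\label{lower}
\|e^{-itA}\|_{1\to\infty}\ge\sup_{\eta>0}\|e^{-(\eta+it)A}\|_{1\to\infty}\ge(4\pi Mt)^{-1/2}\,\Theta(Y,t).
\end{equation}
By \eqref{dyson}, \eqref{bounds} and dominated convergence, $\Theta(\cdot,t)$ is a supremum of continuous functions on $\Y$. Hence the sets
$$O_l=\{Y\in\Y:\ t^{\beta-1/2}\Theta(Y,t)>l\text{ for some }t\in(0,1/l)\},\qquad l\ge1,$$
are open.

We show that they are dense. Let $(Y,p)$ be a layered medium with $|p|=1$, and let $t>0$. Choose the intervals $B_j$ so that $\eps$ has a constant value $\eps_j$ on each, and so that every jump interval is one of them. Let $Y'$ take values $0<y_1'<\dots<y_K'<1$ on these intervals, linearly independent over $\mathbb Q$. By Lemma \ref{osc}(ii),
$$
\Theta(Y',t)\ge\sup_{L>1}\Big|\sum_nc_n\prod_j\big(\eps_je^{iLy_j'/t}\big)^{n_j}\,e^{i(n\cdot y')^2/t}\Big| .
$$
By Kronecker's theorem the points $(\eps_je^{iLy'_j/t})_j$, $L>1$, are dense in $\T^K$. So $\Theta(Y',t)\ge S(Y',p,t)$. We can take $y'$ arbitrarily close to $y$, and \eqref{S} is continuous in $y$. Together with $(P_\beta)$, this proves that $O_l$ is dense.

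We use two more countable families of dense open sets.
\begin{itemize}
\item For rational $\theta<\theta'$ not lying in the closure of a single jump interval, take the set where $Y(\theta+)<Y(\theta'-)$. It is open because $Y(\theta+)$ is upper and $Y(\theta'-)$ is lower semicontinuous on $\Y$. It is dense because it contains $(1-\eta)Y+\eta Y_*$ for all $Y\in\Y$, all $\eta\in(0,1)$, and any one of its elements $Y_*$.
\item For $l\ge1$, take the set of $Y$ such that $|Y^{-1}(O)|>\alpha-2^{-l}$ for some open $O\subset\R$ with $|O|<2^{-l}$. It is open and contains all step functions in $\Y$.
\end{itemize}
By Baire's theorem, some $Y$ belongs to all these sets and to every $O_l$. By the first family, the nontrivial level sets of $Y$ are exactly the jump intervals, up to endpoints. So $|D\sigma|$ is the image of Lebesgue measure under $Y$, and its discrete part has mass $J$. By the second family this measure is singular. Finally, \eqref{lower} gives \eqref{blow}.
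\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\alpha=s+J$. Cut each of the intervals $(0,J/2)$, $(J/2,J/2+s)$ and $(J/2+s,\alpha)$ into an even number of equal pieces of length at most $\frac14\log(M/m)$. Let $\eps$ be $+1$ and $-1$ alternately on these pieces. Take the pieces of the first and third intervals as jump intervals; there are none if $J=0$. Lemma \ref{crit} and Proposition \ref{baire} give a coefficient satisfying \eqref{blow}.

For ${\rm Re}\,z>0$ we have
$$e^{-zA}=(4\pi z)^{-1/2}\int_\R e^{-\lambda^2/4z}\cos(\lambda\sqrt A)\,d\lambda .$$
Letting $z\to it$ shows that \eqref{dw} implies \eqref{ds}. Hence \eqref{dw} fails as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We may assume $\beta>1/2$. Take $\alpha$ from Lemma \ref{big} and an alternating $\eps$ as above, and apply Proposition \ref{baire}. The coefficient has no jump part, so it is continuous.
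\end{proof}

\begin{remark}\label{steps}
The coefficients $a_{Y'}$ in the proof of Proposition \ref{baire} are step functions with $\var(\log a_{Y'})=4\alpha$. Taking $J=0$, we see that the best constant in \eqref{ds} is unbounded on the step functions that satisfy \eqref{cond} and have any prescribed value $\var(\log a)\ge2\pi$. This is the Schr\"odinger analogue of the counterexample in \cite{BIZ}.
\end{remark}

\section{Proof of the three technical lemmas}\label{s4}

\subsection{Characters of the measure algebra}

\begin{proof}[Proof of Lemma \ref{inv}]
Split $(0,\alpha)=\Omega_{\rm ac}\cup\Omega_{\rm d}\cup\Omega_{\rm sc}$ so that $Y$ sends Lebesgue measure on these sets to the three parts of $|D\sigma|$. Put $s=|\Omega_{\rm sc}|$, $J=|\Omega_{\rm d}|$ and $\gamma=\arctan\sinh J$. The hypothesis is $s+\gamma<\pi/2$. By Gelfand's theorem it suffices to prove $\varphi(W)\neq0$ for every character $\varphi$ of $\M$.

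The Fourier transforms of integrable functions form an ideal of $\M$. If $\varphi$ does not vanish on this ideal, it is evaluation at some $k_0\in\R$ on the ideal, and hence on all of $\M$. Then $|\varphi(W)|\ge1$ by \eqref{bounds}. So assume that $\varphi$ vanishes on the ideal.

Since $\varphi$ has norm one, there are measurable functions $p_\pm$ with $|p_\pm|\le1$ such that
$$\varphi\Big(\int_0^\alpha f(\theta)e^{\pm2ikY(\theta)}\,d\theta\Big)=\int_0^\alpha fp_\pm\,d\theta,\qquad f\in L^1(0,\alpha).$$
By our assumption, $p_\pm=0$ on $\Omega_{\rm ac}$. On an interval where $Y=y_0$ we have $p_\pm=\varphi(e^{\pm2iky_0})$, so $p_+p_-=1$ there. Thus $p_-=\overline{p_+}$ on $\Omega_{\rm d}$.

Tensor products span a dense subspace of $L^1((0,\alpha)^{2n})$, and $\varphi$ is multiplicative. So applying $\varphi$ to a term of \eqref{dyson} replaces each factor $e^{\pm2ikY(\theta)}$ by $p_\pm(\theta)$. Consequently $\varphi(W)=V(\alpha)$, where
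$$U'=\eps p_-V,\qquad V'=\eps p_+U,\qquad(U,V)(0)=(0,1).$$

The vector $(U,V)$ never vanishes, so $\vartheta=\arg(|V|+i|U|)\in[0,\pi/2]$ is Lipschitz. Almost everywhere,
$$\vartheta'=\frac{|V|\,|U|'-|U|\,|V|'}{|U|^2+|V|^2}.$$
Hence $|\vartheta'|\le1$ a.e., and $\vartheta'=0$ a.e.\ on $\Omega_{\rm ac}$. On $\Omega_{\rm d}$ we have $(|U|^2)'=(|V|^2)'$. Where $UV\ne0$, this gives $|U|'=q|V|$ and $|V|'=q|U|$ with $|q|\le1$, so that
$$|\vartheta'|\le|\cos2\vartheta|\qquad\text{a.e.\ on }\Omega_{\rm d}.$$
Where $UV=0$ this bound is just $|\vartheta'|\le1$.

Suppose $V(\alpha)=0$. Then $\vartheta$ goes from $0$ to $\pi/2$. With the weight $w(\vartheta)=\min\{1,\cos\gamma/|\cos2\vartheta|\}$ we obtain
$$\int_0^{\pi/2}w(\vartheta)\,d\vartheta\le\int_0^\alpha w(\vartheta)|\vartheta'|\,d\theta\le s+J\cos\gamma .$$
Since $\int_0^\gamma\sec=J$, the left side equals $J\cos\gamma+\pi/2-\gamma$. Thus $s+\gamma\ge\pi/2$, a contradiction.
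\end{proof}

\subsection{Placing the layers}\label{place}
In both remaining lemmas, the complement of the jump intervals is an interval. Let $N$ be large and even, and cut this interval into $N$ equal pieces. Together with the jump intervals, they form consecutive intervals $B_1,\dots,B_K$ with $K\le2N$. Let $\theta_j$ be the midpoint of $B_j$. Given $Y_0\in\Y$, put
$$\mu_j=j+\lfloor(N^2-3N)Y_0(\theta_j)\rfloor .$$
These integers increase strictly and lie in $[1,N^2-N]$.

Let $Q$ be a positive integer. Let $\omega:(0,\alpha)\to(-\frac12,Q-\frac12)$ be a step function that is nondecreasing on each $B_j$ and zero on the jump intervals. Define
\begin{equation}\label{Yt}
\tilde Y=\mu_jQ+\omega\ \text{ on }B_j,\qquad Y=\frac{\tilde Y}{QN^2},\qquad t=\frac1{\pi Q^2N^4}.
\end{equation}
Then $Y\in\Y$ and $\|Y-Y_0\|_{L^1}=O(1/N)$, uniformly in $Q$ and $\omega$. If $\tilde y$ is the vector of values of $\tilde Y$, the phase in \eqref{S} is $\pi(n\cdot\tilde y)^2$.

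\subsection{The critical threshold}

\begin{proof}[Proof of Lemma \ref{crit}]
Put $\gamma=\arctan\sinh J<\pi/2$ and $h=s/N$. For $n\in\Z^N$ write $|n|^2=\sum n_j^2$ and $|n|_1=\sum|n_j|$.

\textbf{Step 1. The phase.} Let $b\ge32$ be a multiple of $4$. In \eqref{Yt} take $Q=8b^N$, and let $\omega=2b^j+b^{-j}/8$ on the $j$-th of the $N$ middle intervals. Consider an integer combination of the values of $\tilde Y$, and let $n\in\Z^N$ be its coefficients on the middle intervals. It equals $P+R$, where
$$P\in2\sum_ln_lb^l+Q\Z,\qquad R=\frac18\sum_jn_jb^{-j}.$$
Now $P$ is even, $QR\in\Z$, and $b^{l-j}\in4\Z$ for $l>j$. Hence, modulo $2\pi$,
$$\pi(P+R)^2\equiv\frac\pi2|n|^2+E(n),\qquad E(n)=\frac\pi2\sum_{l<j}b^{l-j}n_ln_j+\pi R^2 .$$
We can write $E(n)=\sum_{l\le j}E_{lj}n_ln_j$, with
\begin{equation}\label{E}
0\le E_{lj}\le2b^{-\max(1,\,j-l)} .
\end{equation}

Take $p=-i$ on $(0,J/2)$, $p=i$ on $(J/2+s,\alpha)$, and $p=z_j\in\T$ on the $j$-th middle interval. The phase does not involve the indices of the jump intervals, so we can sum over these in \eqref{S}. We get
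\begin{equation}\label{Sz}
S(Y,p,t)=S(z):=\Big|\sum_{n\in\Z^N}c_nz^n\,i^{|n|^2}e^{iE(n)}\Big| .
\end{equation}
Here $c_n$ now denotes the Fourier coefficients of the function $F$ on $\T^N$ given by
\begin{equation}\label{F2}
\frac1{F(z)}=\Big(e^{JX(i)/2}\,e^{hX(z_N)}\cdots e^{hX(z_1)}\,e^{-JX(i)/2}\Big)_{22}.
\end{equation}
They do not depend on $b$.

\textbf{Step 2. An exact formula.} Let $\Lambda_N=\sum_nc_ni^{|n|^2}$. For every integer $l$ we have $i^{l^2}=\frac{1+i}2+\frac{1-i}2(-1)^l$. Therefore
$$\Lambda_N=\sum_{z\in\{\pm1\}^N}F(z)\prod_{j=1}^N\frac{1+iz_j}2 .$$
For $z\in\{\pm1\}^N$ the middle factors in \eqref{F2} commute. Their product is $e^{\Sigma X(1)}$ with $\Sigma=h\sum_j z_j$. Multiplying out,
$$\frac1{F(z)}=\cosh\Sigma+i\sinh J\,\sinh\Sigma=\cosh J\,\cosh(\Sigma+i\gamma).$$
We insert the formula
$$\frac1{\cosh(\Sigma+i\gamma)}=\frac12\int_\R\frac{e^{\gamma\xi}e^{-i\xi\Sigma}}{\cosh(\pi\xi/2)}\,d\xi$$
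and sum over $z$. This gives
\begin{equation}\label{Lam}
\Lambda_N=\frac1{2\cosh J}\int_\R\frac{e^{\gamma\xi}}{\cosh(\pi\xi/2)}\Big(\cos\frac{s\xi}N+\sin\frac{s\xi}N\Big)^Nd\xi .
\end{equation}
Since $N$ is even, the integrand is nonnegative. It converges pointwise to $e^{(\gamma+s)\xi}/\cosh(\pi\xi/2)$. By Fatou's lemma, $\Lambda_N\to\infty$ when $s+\gamma\ge\pi/2$.

For fixed $N$, \eqref{E} and dominated convergence show that $S(1,\dots,1)\to\Lambda_N$ as $b\to\infty$. Choosing $b=b(N)$ large enough proves $(P_{1/2})$.

\textbf{Step 3. Exponential growth.} From now on $s+\gamma>\pi/2$, and $b$ will be independent of $N$. Choose $\kappa<1$ with $\gamma+\kappa s>\pi/2$, and $x_0>0$ with $\cos x+\sin x\ge e^{\kappa x}$ on $[0,x_0]$. Restricting \eqref{Lam} to $0\le\xi\le x_0N/s$, we find $c=c(s,J)>0$ such that
\begin{equation}\label{exp}
\Lambda_N\ge e^{3cN}\qquad\text{for large }N.
\end{equation}
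Put $Z(w)=\sum_nc_ni^{|n|^2}e^{-w|n|_1}$, so that $Z(0)=\Lambda_N$.

Extend \eqref{F2} holomorphically by replacing $\bar z_j$ with $1/z_j$. Suppose $|\log|z_j||\le2\rho$ for all $j$. Each $X(z_j)$ then differs from $X(z_j/|z_j|)$ by at most $e^{2\rho}-1$ in norm. So the matrix product differs from its value at $(z_j/|z_j|)_j$ by at most $\exp(\alpha e^{2\rho})-e^\alpha$. Fix $\rho=\rho(\alpha)\in(0,1)$ making this at most $1/2$. By \eqref{bounds}, $|F|\le2$ on this region, so $|c_n|\le2e^{-2\rho|n|_1}$. Consequently $Z$ is holomorphic in $|w|<\rho$, and
\begin{equation}\label{Zb}
|Z(w)|\le D^N\quad\text{there, with }D=D(\alpha)\ge1 .
\end{equation}

\textbf{Step 4. Removing $E$.} Let $\mathcal B$ be the Banach algebra of the functions $n\mapsto\int_{\T^N}z^n\,d\nu(z)$, normed by the total variation of $\nu$. We claim that
\begin{equation}\label{mult}
\big\|e^{-w|n|_1-iE(n)}\big\|_{\mathcal B}\le\exp\Big(\frac{C_0N}{bw^4}\Big),\qquad0<w\le1,
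\end{equation}
with $C_0$ absolute. We use two facts. For $w'\ge0$ the function $e^{-w'|n_l|}$ has norm one, by positivity of the Poisson kernel. A function of one or two of the coordinates has norm at most its $\ell^1$ norm in those coordinates.

For $l\le j$ put $w_{lj}=2^{l-j}w/4$ and
$$\phi_{lj}(n)=e^{-w_{lj}(|n_l|+|n_j|)}e^{-iE_{lj}n_ln_j}.$$
Since $|e^{-iE_{lj}n_ln_j}-1|\le E_{lj}|n_ln_j|$, the two facts give $\|\phi_{lj}\|_{\mathcal B}\le1+CE_{lj}w_{lj}^{-4}$. In $\sum_{l\le j}w_{lj}(|n_l|+|n_j|)$, the coefficient of each $|n_l|$ is at most $w$. So the function in \eqref{mult} is $\prod_{l\le j}\phi_{lj}$ times factors of norm one. By \eqref{E} and $b\ge32$, we have $\sum E_{lj}w_{lj}^{-4}\le CN/(bw^4)$. This proves \eqref{mult}.

Integrate the sum in \eqref{Sz} against the measure $\nu$ that represents the function in \eqref{mult}. The result is $Z(w)$, so
\begin{equation}\label{Zs}
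|Z(w)|\le\exp\Big(\frac{C_0N}{bw^4}\Big)\max_{z\in\T^N}S(z),\qquad0<w\le1 .
\end{equation}
Choose $\delta>0$ with $D^\delta\le e^c$, then $r$ from Lemma \ref{two}, and then $b$ with $C_0/(b(r\rho)^4)\le c$. By \eqref{exp}, \eqref{Zb}, \eqref{Zs} and Lemma \ref{two},
$$e^{3cN}\le Z(0)\le e^{cN}\max\Big\{1,\ e^{cN}\max_zS(z)\Big\}.$$
Hence $\max_zS(z)\ge e^{cN}$. Since $t^{-1/2}=8\sqrt\pi N^2b^N$, property $(P_\beta)$ holds whenever $0<(2\beta-1)\log b<c$.
\end{proof}

\subsection{Almost maximal loss}

\begin{proof}[Proof of Lemma \ref{big}]
Let $r$ be given by Lemma \ref{two} for $\delta=1-\beta$. Fix an even integer $b$ so large that
\begin{equation}\label{b}
\frac{rb}{80e}>(4b)^\beta,
\end{equation}
and take $\alpha=b/8$. Let $q$ range over $\{-b/2+1,\dots,b/2\}$ and put $w_q=1-2|q|/b$. The Fej\'er kernel
$$\mathcal F(\xi)=\sum_qw_qe^{2\pi iq\xi}=\frac{2\sin^2(\pi b\xi/2)}{b\sin^2(\pi\xi)}$$
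is nonnegative and satisfies
\begin{equation}\label{fej}
\sum_{l=0}^{b-1}\mathcal F(\xi\pm l/b)=b,\qquad\quad\mathcal F(\xi)\ge\frac{2b}{\pi^2}\ge\frac b5\quad\text{if }|\xi|\le\frac1b .
\end{equation}

\textbf{Step 1. The medium.} In Section \ref{place} we now have $K=N$. Cut each $B_j$ into $b^2$ pieces of length $1/(8Nb)$. Label them in lexicographic order by the pairs $(l,q)$ with $0\le l<b$. Let $\nu_j=-1$ for $j\le N/2$ and $\nu_j=1$ for $j>N/2$. Take $Q=(4b)^N$ in \eqref{Yt}. On the piece $(l,q)$ of $B_j$ put
$$\omega=4^Nlb^{j-1}+4^{-N}qb^{-j},\qquad p=z_jw_qe^{-2\pi i\nu_jlq/b},$$
where $z\in\T^N$ will be chosen later. Define $\chi_j(k)$ by $z_j\chi_j(k)=\int_{B_j}p\,e^{2ikY}d\theta$. Summing first over $q$ and using \eqref{fej}, we get
$$|\chi_j(k)|\le\frac1{8N},\qquad k\in\R .$$

\textbf{Step 2. Analyticity in $\zeta$.} Let $|\zeta|\le2$ and $k\in\R$. The transfer matrix of \eqref{sys} across $B_j$ is $I+\zeta X(z_j\chi_j)+O(\alpha^2/N^2)$. So the full transfer matrix differs from $I$ by at most $e^{1/4+O(\alpha^2/N)}-1$. This is at most $1/2$ for large $N$. Hence
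$$\frac1{W_{Y,p}(k;\zeta)}=\sum_{n\ge0}\zeta^nT_n(k),\qquad\|T_n\|_{L^\infty}\le2^{1-n}.$$
By \eqref{dyson}, $T_n$ is a trigonometric polynomial with frequencies in $[-2n,2n]$. Put
$$G_n=\int e^{i\lambda^2/4t}\,d\tau_{T_n}(\lambda),\qquad G(\zeta)=\sum_nG_n\zeta^n .$$
By Lemma \ref{osc}, $\sum_n|G_n|\le\sum_n[T_n]_t\le Ct^{-1/2}$. So $|G|\le Ct^{-1/2}$ in the unit disc.

For real $\zeta\in(0,1)$ we have $I_{t,\eta,0}(1/W_{Y,\zeta p})=\sum_n\zeta^nI_{t,\eta,0}(T_n)$. Letting $\eta\downarrow0$, dominated convergence gives $|G(\zeta)|=S(Y,\zeta p,t)$. Lemma \ref{two} and Cauchy's estimate now yield
\begin{equation}\label{GN}
|G_N|\le r^{-N}K_0\,(Ct^{-1/2})^{1-\beta},\qquad K_0=\max\Big\{1,\max_{r\le\zeta\le2r}S(Y,\zeta p,t)\Big\}.
\end{equation}

\textbf{Step 3. A lower bound for $G_N$.} The function $T_N$ is a homogeneous polynomial of degree $N$ in $(z,\bar z)$. So its Fourier coefficient of index $\nu$ on $\T^N$ is the coefficient of the monomial $\prod_{j\le N/2}\bar z_j\prod_{j>N/2}z_j$. To find it, treat $z$ and $\bar z$ as independent, and set to zero the variables absent from this monomial. Then \eqref{dyson} reduces to
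$$1+\zeta^2\Big(\sum_{j\le N/2}\bar z_j\bar\chi_j\Big)\Big(\sum_{j>N/2}z_j\chi_j\Big).$$
The coefficient is therefore
$$(-1)^{N/2}\big((N/2)!\big)^2\prod_{j\le N/2}\bar\chi_j\prod_{j>N/2}\chi_j .$$
It follows that the Fourier coefficient of index $\nu$ of $G_N$ has modulus $((N/2)!)^2(8Nb)^{-N}|\Gamma|$, where
$$\Gamma=\sum_{l_1,\dots,l_N}\ \sum_{q_1,\dots,q_N}\ \prod_{j=1}^N\Big(w_{q_j}e^{-2\pi il_jq_j/b}\Big)\,e^{i\pi(4^NP+4^{-N}R)^2},$$
$$P=\sum_j\nu_j(\mu_jb^N+l_jb^{j-1}),\qquad R=\sum_j\nu_jq_jb^{-j}.$$
Here $P\in\Z$ and $|R|\le1$. So the last exponential in $\Gamma$ differs from $e^{2\pi iPR}$ by at most $\pi16^{-N}$. Modulo $1$,
$$PR\equiv\sum_j\frac{l_jq_j}b+\sum_jq_j\xi_j,\qquad\xi_j=\nu_j\sum_{j'<j}\nu_{j'}l_{j'}b^{j'-1-j},$$
and $|\xi_j|\le(b-1)(b^{-2}+b^{-3}+\cdots)=1/b$. We sum over $q_1,\dots,q_N$ and use \eqref{fej}:
$$|\Gamma|\ge\sum_{l_1,\dots,l_N}\prod_j\mathcal F(\xi_j)-\pi b^{2N}16^{-N}\ge\frac12\Big(\frac{b^2}5\Big)^N .$$
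Since $((N/2)!)^2\ge(N/2e)^N$, we can choose $z\in\T^N$ such that
$$|G_N|\ge\frac12\Big(\frac b{80e}\Big)^N .$$

Combine this with \eqref{GN} and $t^{-1/2}=\sqrt\pi N^2(4b)^N$. For some $c>0$ independent of $N$,
$$t^{\beta-1/2}K_0\ge c\,\Big(\frac{rb}{80e}\Big)^N\big(N^2(4b)^N\big)^{-\beta}.$$
The right side tends to infinity by \eqref{b}. In particular, for large $N$ we have $K_0=S(Y,\zeta p,t)$ for some $\zeta\in[r,2r]$. The layered media $(Y,\zeta p)$ prove $(P_\beta)$.
\end{proof}

\end{document}
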